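\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\p}{\mathbf{p}}

\begin{document}

\title[Heteroclinic connections for multi-well gradient systems]{A short proof of the existence of heteroclinic connections for multi-well gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zuniga and Sternberg proved that any two zeros of a multi-well potential $W:\R^N\to[0,\infty)$ are joined by a minimizing geodesic for the degenerate conformal factor $\sqrt W$, and that each arc of such a geodesic between consecutive wells yields an action-minimizing heteroclinic connection. We give a short, self-contained proof under the same hypotheses. It rests on one explicit lower bound for the weighted length of a curve in terms of its endpoints. With this bound a geodesic is obtained as a common point of a nested family of compact sets. No theory of length spaces, lower semicontinuity result or regularity theory for geodesics is needed.
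\end{abstract}

\maketitle

\section{Introduction}

This note concerns heteroclinic connections for a potential $W:\R^N\to[0,\infty)$ that vanishes on a finite set of wells $\Z=\{\p_1,\dots,\p_m\}$, $m\geq2$. These are solutions $U:\R\to\R^N$ of
\begin{equation}\label{ode}
U''=\nabla W(U)\quad\text{on }\R,\qquad U(-\infty)=\p_j,\quad U(+\infty)=\p_k,
\end{equation}
with $j\neq k$. We call a connection \emph{$H$-minimizing} if it minimizes the action
\[
H(U):=\int_\R \tfrac12|U'|^2+W(U)
\]
among all maps in $H^1_{loc}(\R;\R^N)$ with the same limits at $\pm\infty$.

Many authors have found connections by working with $H$ directly, see e.g.\ \cite{Rab,AF,Sou,BMR,FGN,AMZ}. There the main task is to control translations and the behavior at $\pm\infty$ of the competitors. A second approach, used by Sternberg \cite{St}, is to set $F:=\sqrt{2W}$, minimize the weighted length
\[
E(\gamma):=\int F(\gamma)|\gamma'|,
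\]
and then traverse the minimizer with speed $F$. Here the difficulty is that $F$ vanishes at the wells, so a bound on $E$ does not bound the Euclidean length. Zuniga and Sternberg \cite{ZS} overcame it under very weak assumptions. They showed that a minimizer of $E$ always exists, and that its arcs between consecutive wells are $H$-minimizing connections. Unlike the arcs, the whole minimizer need not give a connection: a third well can be an obstruction, as is known from \cite{ABG,AF}.

The proof in \cite{ZS} introduces the distance $d$ induced by $E$ and the length $L$ induced by $d$. It proves lower semicontinuity of $L$ and of $E$, existence of local minimizers, and the identity $E=L$. It then runs the Hopf--Rinow argument and establishes the regularity of geodesics before reparametrizing them. The shortest earlier treatment of the geodesic problem that we know is the independent one of Monteil and Santambrogio \cite{MS}. They show that $d$ is a metric, that it induces the original topology on compact sets, that its closed balls are compact, and that $E=L$. For this last step they quote the formula for length in terms of the metric derivative, and they conclude by quoting the existence of geodesics in proper metric spaces. Their result also applies to more general ambient spaces, which we do not consider.

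Our observation is that this detour through the geometry of $d$ is unnecessary. A curve from $p$ to $q$ crosses every sphere about $p$ of radius less than $|q-p|$, so its weighted length is at least
\[
\rho(p,q):=\int_0^{|q-p|}\ \min_{|y-p|=r}F(y)\,dr .
\]
In general $\rho$ is not even symmetric. But it is visibly continuous, and it is exact to first order as $q\to p$. We therefore look for a map $g$ satisfying
\[
\rho(g(s),g(t))\leq\lambda|t-s|\qquad\text{for all }s,t,
\]
with $\lambda$ as small as possible. This condition is closed under pointwise limits, so Tychonoff's theorem provides such a map. Letting $t\to s$ gives $F(g)|g'|\leq\lambda$, so $g$ minimizes $E$. Apart from Tychonoff's theorem we use only the calculus of absolutely continuous functions of one variable.

The ingredients have precedents. Radial lower bounds of this type, centered at the wells or at the origin, are used for a priori estimates in \cite{Sou} and in \cite[proof of Proposition 2]{MS}. A bound centered at an arbitrary point, with the minimum of $F$ taken over a ball, is \cite[Lemma 1]{MS}. Pointwise limits of almost shortest curves are familiar from the theory of ultralimits \cite[Chapter I.5]{BH}. The change of parameter in \S\ref{sec:het} is that of \cite{St,ZS}, and it is applied to nonsmooth curves, by a different argument, in \cite{MS}. What we add is the use of $\rho$ in place of $d$, which lets one inequality supply compactness, continuity and minimality together.

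In \S\ref{sec:geo} we construct minimizing geodesics, cf.\ Theorem~\ref{thm:geo}. In \S\ref{sec:het} we turn them into connections, cf.\ Theorem~\ref{thm:het}. These are Theorems 2.5 and 3.1 of \cite{ZS}. Results of \cite{ZS,MS} are numbered as in the arXiv versions, and none of them is used in the proofs.

\section{Construction of minimizing geodesics}\label{sec:geo}

\subsection{Framework}
Throughout, $W:\R^N\to[0,\infty)$ is continuous and satisfies
\begin{itemize}
\item[(A1)] $W$ vanishes exactly on the finite set $\Z=\{\p_1,\dots,\p_m\}$;
\item[(A2)] $\liminf_{|p|\to\infty}W(p)>0$.
\end{itemize}
We write $F=\sqrt{2W}$. The choice $F=\sqrt W$ made in \cite{ZS} only changes lengths by a constant factor.

\begin{defn}
A continuous curve $\gamma:[a,b]\to\R^N$ is \emph{admissible} if it is locally absolutely continuous on the relatively open set $\Omega_\gamma:=\{t:\gamma(t)\notin\Z\}$. We set
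\[
E(\gamma):=\int_{\Omega_\gamma}F(\gamma)|\gamma'|\,dt,\qquad
d(p,q):=\inf\{E(\gamma):\gamma\text{ admissible, from }p\text{ to }q\}.
\]
An admissible curve attaining this infimum is a \emph{minimizing geodesic}.
\end{defn}

Admissible curves can be restricted, reversed, affinely reparametrized and concatenated, and $E$ is additive. Line segments show that $d$ is finite.

The competitors in \cite{ZS} form the smaller class $Lip_\Z(p,q)$ of admissible curves $\gamma:[0,1]\to\R^N$ from $p$ to $q$ that are locally Lipschitz on $\Omega_\gamma$. Our minimizer will lie in this class, so the two infima agree. The larger class is convenient because it accommodates the $H^1_{loc}$ competitors for $H$.

\subsection{A radial lower bound for $E$}
For $p,q\in\R^N$ and $r\geq0$ let $f(p,r):=\min_{|e|=1}F(p+re)$, and write
\[
\rho(p,q):=\int_0^{|q-p|}f(p,r)\,dr=\mu(p,q)\,|q-p|,\qquad
\mu(p,q):=\int_0^1f(p,\theta|q-p|)\,d\theta .
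\]
The function $f$ is continuous and $f(p,0)=F(p)$. For fixed $p$ it vanishes at only finitely many $r$ by (A1), and it is bounded away from zero for large $r$ by (A2). Hence:
\begin{itemize}
\item[(i)] for fixed $p$, $\rho(p,q)$ is a function of $|q-p|$ that increases strictly from $0$ to $\infty$;
\item[(ii)] $\mu$ and $\rho$ are continuous, $\mu(p,p)=F(p)$, and $\mu(p,q)>0$ whenever $p\notin\Z$.
\end{itemize}

\begin{lem}\label{lem:rho}
Every admissible curve $\gamma$ from $p$ to $q$ satisfies $\rho(p,q)\leq E(\gamma)$.
\end{lem}

\begin{proof}
The function $u(t):=\rho(p,\gamma(t))$ is continuous. On $\Omega_\gamma$ it is locally absolutely continuous, with
\[
|u'|\leq f(p,|\gamma-p|)\,|\gamma'|\leq F(\gamma)|\gamma'|\quad\text{a.e.}
\]
So $u$ maps each component $I$ of $\Omega_\gamma$ onto an interval of length at most $\int_IF(\gamma)|\gamma'|$. By the intermediate value theorem, these countably many intervals cover $[0,\rho(p,q)]$, except possibly for the $m$ values $\rho(p,\p_j)$. Summing their lengths gives the claim.
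\end{proof}

\subsection{Existence of minimizing geodesics}

\begin{thm}\label{thm:geo}
Any two distinct points $p,q\in\R^N$ are joined by a minimizing geodesic belonging to $Lip_\Z(p,q)$.
\end{thm}

\begin{proof}
Let $D:=d(p,q)$. For $\lambda\geq D$, let $K_\lambda$ be the set of all maps $g:[0,1]\to\R^N$, not assumed continuous, such that $g(0)=p$, $g(1)=q$ and
\begin{equation}\label{two}
\rho(g(s),g(t))\leq\lambda|t-s|\qquad\text{for all }s,t\in[0,1].
\end{equation}

\smallskip
\textbf{Step 1.} \emph{$K_D$ is not empty.} Each $g\in K_\lambda$ takes values in $B:=\{y:\rho(p,y)\leq\lambda\}$, which is a closed Euclidean ball by (i). Since $\rho$ is continuous, $K_\lambda$ is closed in the product $B^{[0,1]}$. By Tychonoff's theorem it is compact in the topology of pointwise convergence.

If $\lambda>D$, take an admissible $\gamma:[0,1]\to\R^N$ from $p$ to $q$ with $E(\gamma)\leq\lambda$. As $t\mapsto E(\gamma|_{[0,t]})$ is continuous, for each $s\in[0,1]$ we can pick a time $\tau(s)$ at which it equals $sE(\gamma)$, with $\tau(0)=0$ and $\tau(1)=1$. Lemma~\ref{lem:rho}, applied to the arc traversed from $\tau(s)$ to $\tau(t)$, shows that $\gamma\circ\tau\in K_\lambda$. Thus $K_D=\bigcap_{\lambda>D}K_\lambda$ is a nested intersection of nonempty compact sets, and so it is nonempty.

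\smallskip
\textbf{Step 2.} \emph{Every $g\in K_D$ is a minimizing geodesic in $Lip_\Z(p,q)$.} As $t\to s$ we have $\rho(g(s),g(t))\to0$, so $g(t)\to g(s)$ by (i). Hence $g$ is continuous. Now rewrite \eqref{two} as
\[
\mu(g(s),g(t))\,\frac{|g(t)-g(s)|}{|t-s|}\leq D .
\]
By (ii), the first factor has a positive minimum when $s,t$ range over a compact subinterval of $\Omega_g$. Hence $g$ is locally Lipschitz on $\Omega_g$. Letting $t\to s$ at points of differentiability gives $F(g)|g'|\leq D$ a.e.\ on $\Omega_g$, and therefore $E(g)\leq D$.
\end{proof}

We also record the usual property of sub-arcs.

\begin{prop}\label{prop:arc}
Every sub-arc of a minimizing geodesic $\gamma_*$ is a minimizing geodesic. If $\gamma_*(a)=\gamma_*(b)$ with $a<b$, then $\gamma_*$ is constant on $[a,b]$.
\end{prop}

\begin{proof}
Replacing a non-minimizing sub-arc by a cheaper one would lower $E(\gamma_*)$. If $\gamma_*(a)=\gamma_*(b)$, it follows that $E(\gamma_*|_{[a,b]})=0$. Then $\rho(\gamma_*(a),\gamma_*(t))=0$ for $t\in[a,b]$ by Lemma~\ref{lem:rho}, and (i) applies.
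\end{proof}

\section{Construction of heteroclinic connections}\label{sec:het}

\subsection{From minimizing geodesics to heteroclinics}
As in \cite{ZS}, we now assume in addition that
\begin{itemize}
\item[(A3)] $W\in C^{1,\alpha}_{loc}(\R^N\setminus\Z)$ for some $\alpha\in(0,1)$;
\item[(A4)] for some $C,\delta>0$ and every $j$, $W(p)\leq C|p-\p_j|^2$ when $|p-\p_j|<\delta$.
\end{itemize}

\begin{thm}\label{thm:het}
Let $\gamma_*$ be any minimizing geodesic between distinct wells $\p_j$ and $\p_k$. Then $\Omega_{\gamma_*}$ consists of at most $m-1$ open intervals. If $(a,b)$ is one of them, the wells $\gamma_*(a)$ and $\gamma_*(b)$ are distinct, and the arc $\gamma_*|_{(a,b)}$ can be reparametrized as an $H$-minimizing heteroclinic connection $U\in C^{2,\alpha}_{loc}(\R;\R^N)$ between them. Moreover,
\[
\tfrac12|U'|^2=W(U)\qquad\text{and}\qquad H(U)=d(\gamma_*(a),\gamma_*(b)).
\]
\end{thm}

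\begin{cor}\label{cor:strict}
If some minimizing geodesic from $\p_j$ to $\p_k$, $j\neq k$, meets no other well, then it can be reparametrized as an $H$-minimizing connection between $\p_j$ and $\p_k$. Such a geodesic exists whenever
\begin{equation}\label{sti}
d(\p_j,\p_k)<d(\p_j,\p_\ell)+d(\p_\ell,\p_k)\qquad\text{for all }\ell\neq j,k .
\end{equation}
In particular, if $m=2$ the two wells are always joined by an $H$-minimizing connection.
\end{cor}

In \cite[Theorem 3.1]{ZS} the geodesic meets $\Z$ at times $t_1<\dots<t_J$, and the intervals above are then the $(t_i,t_{i+1})$. Corollary~\ref{cor:strict} contains Corollaries 3.2 and 3.3 of that paper.

The proof uses the equipartition parameter of \cite{St,ZS}. We need only an inequality from it, and this requires no smoothness of the curve.

\begin{lem}\label{lem:equi}
Let $\gamma:[a,b]\to\R^N$ be admissible with $\Omega_\gamma=(a,b)$. Fix $c\in(a,b)$ and set
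\[
x(t):=\int_c^t\frac{|\gamma'|}{F(\gamma)},\qquad a<t<b .
\]
Then $x$ maps $(a,b)$ onto $\R$, and $\gamma=U\circ x$ for a Lipschitz map $U:\R\to\R^N\setminus\Z$ with $U(-\infty)=\gamma(a)$, $U(+\infty)=\gamma(b)$ and $H(U)\leq E(\gamma)$.
\end{lem}

\begin{proof}
The function $x$ is nondecreasing and locally absolutely continuous. Let $\p$ be either of the wells $\gamma(a),\gamma(b)$, and let $M:=\max F(\gamma)$. By (A4), $F(\gamma)\leq C_1|\gamma-\p|$ on $[a,b]$ with $C_1:=\max\{\sqrt{2C},M/\delta\}$. Hence
\[
\bigl|(\log|\gamma-\p|)'\bigr|\leq\frac{|\gamma'|}{|\gamma-\p|}\leq C_1x'\quad\text{a.e.\ in }(a,b).
\]
The logarithm tends to $-\infty$ at the corresponding endpoint, so $x$ is unbounded at both ends and maps onto $\R$.

For $a<s<t<b$ we have
\begin{equation}\label{speed}
|\gamma(t)-\gamma(s)|\leq\int_s^t|\gamma'|=\int_s^tF(\gamma)\,x'\leq M\bigl(x(t)-x(s)\bigr).
\end{equation}
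Thus $U(x(t)):=\gamma(t)$ defines a Lipschitz map on $\R$, which avoids $\Z$ and has the stated limits. By substitution, the second integral in \eqref{speed} equals $\int_{x(s)}^{x(t)}F(U)$. Hence $|U'|\leq F(U)$ a.e. Substituting once more,
\[
H(U)=\int_\R\tfrac12|U'|^2+\tfrac12F(U)^2\leq\int_\R F(U)^2=\int_a^bF(\gamma)^2x'=E(\gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:het}]
By Proposition~\ref{prop:arc}, the times that $\gamma_*$ spends at any one well form a closed interval, possibly empty or a single point. This gives the assertions about $\Omega_{\gamma_*}$ and shows that $p:=\gamma_*(a)$ and $q:=\gamma_*(b)$ are distinct. The same proposition gives $E(\gamma_*|_{[a,b]})=d(p,q)$. So Lemma~\ref{lem:equi} provides a reparametrization $U$ of this arc with $H(U)\leq d(p,q)$.

Let $V\in H^1_{loc}(\R;\R^N)$ have limits $p$ and $q$ at $-\infty$ and $+\infty$. Then $V\circ\tan$ extends to an admissible curve from $p$ to $q$ on $[-\frac\pi2,\frac\pi2]$, so $\int_\R F(V)|V'|\geq d(p,q)$. Therefore
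\[
H(V)=\int_\R F(V)|V'|+\frac12\int_\R\bigl(|V'|-F(V)\bigr)^2
\geq d(p,q)+\frac12\int_\R\bigl(|V'|-F(V)\bigr)^2 .
\]
It follows that $U$ minimizes $H$. Taking $V=U$ also gives $H(U)=d(p,q)$ and $|U'|=F(U)$ a.e.

Finally, $U$ avoids $\Z$, so by (A3) we may differentiate $H(U+\varepsilon\varphi)$ at $\varepsilon=0$ for any $\varphi\in C_c^\infty(\R;\R^N)$. This gives $U''=\nabla W(U)$ in the sense of distributions. The right-hand side lies in $C^{0,\alpha}_{loc}$ because $U$ is Lipschitz. Hence $U\in C^{2,\alpha}_{loc}$, and $U$ is a classical solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
If $\gamma_*$ meets no other well, then $\Omega_{\gamma_*}$ is a single interval by Proposition~\ref{prop:arc}, and Theorem~\ref{thm:het} applies to it. A minimizing geodesic $\gamma_*$ exists by Theorem~\ref{thm:geo}. If it passes through $\p_\ell$, then $d(\p_j,\p_k)=E(\gamma_*)\geq d(\p_j,\p_\ell)+d(\p_\ell,\p_k)$, which \eqref{sti} excludes for $\ell\neq j,k$.
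\end{proof}

\subsection{Remarks on the length functional and on the hypotheses}
The proof is complete. We close with some by-products of the argument.

\begin{rem}
For an admissible $\gamma$ on $[0,1]$, let $L(\gamma):=\sup\sum_i d(\gamma(t_i),\gamma(t_{i+1}))$, the supremum being over all partitions. The identity $E=L$ of \cite[Theorem 2.4]{ZS} was not needed above, but it also follows from Lemma~\ref{lem:rho}, in the spirit of \cite{MS,MS2}. The inequality $L\leq E$ is immediate from the definitions. For the converse, assume $L(\gamma)<\infty$. The nondecreasing function $h(t):=L(\gamma|_{[0,t]})$ satisfies
\[
h(t)-h(s)\geq d(\gamma(s),\gamma(t))\geq\mu(\gamma(s),\gamma(t))\,|\gamma(t)-\gamma(s)|\qquad\text{for }s<t.
\]
So $h'\geq F(\gamma)|\gamma'|$ a.e.\ on $\Omega_\gamma$, and $L(\gamma)\geq\int_0^1h'\geq E(\gamma)$. In particular the curve of Theorem~\ref{thm:geo} minimizes $L$ as well as $E$, as stated in \cite[Theorem 2.5]{ZS}.
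\end{rem}

\begin{rem}
Assumption (A4) served only to show that $x$ maps onto $\R$. Without it, the range of $x$ is an interval, and we extend $U$ by the constants $\gamma(a)$ and $\gamma(b)$ on either side. This adds no action, so $U$ still minimizes $H$. If $W\in C^1(\R^N)$, it is again a classical solution. Thus Theorem~\ref{thm:het} also holds, with $C^2$ in place of $C^{2,\alpha}_{loc}$, for every $W\in C^1(\R^N)$ satisfying (A1) and (A2). For two wells, existence under these assumptions is known from \cite{Rab,Sou,BMR}.
\end{rem}

\begin{rem}
In \S\ref{sec:geo} the finiteness of $\Z$ was used only to know that the sets $\{|z-p|:z\in\Z\}$ and $\{\rho(p,z):z\in\Z\}$ have Lebesgue measure zero. Both are images of $\Z$ under locally Lipschitz functions. Hence Theorem~\ref{thm:geo} remains true, with the same proof, whenever the zero set of $W$ has vanishing one-dimensional Hausdorff measure.
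\end{rem}

\end{document}
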